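\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spn}{span}
\newcommand{\rem}{\medskip\noindent{\sc Remark. }}

\begin{document}

\title[A sharp threshold for Hermite interpolation]{A sharp threshold for generic \\ Hermite interpolation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider plane curves with generic singularities of order at most $m$. Let $r(m,k)$ be the least number such that these curves form a space of the expected dimension, in every degree, whenever more than $r(m,k)$ of the singularities have order $k$. Dumnicki bounded $r(m,k)$ for $k\le 12$. We prove that
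$r(m,k)=\lceil 2m^2/((k+1)(k+2))\rceil-1$
for every $k$ and every $m\ge 114(k+2)\log_2(16k+16)$, and that $r(m,k)=O(\log^2(k+2))$ for the remaining $m$. The same bounds hold when the other nodes carry arbitrary zero-dimensional schemes of order at most $m$.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $\K$ is a field of characteristic zero and $\N=\{0,1,2,\dots\}$. For a finite set $S\subset\N^2$ let $V_S$ be the span of the monomials $x^iy^j$, $(i,j)\in S$. A \emph{(Ferrers) diagram} is a set $\{(i,j)\in\N^2: i<\lambda_j\}$, where $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$ is a finite sequence in $\N$. We identify a diagram with the sequence $\lambda$ of its row lengths, and we put $F_q=(q,q-1,\dots,1)$.

As in \cite{D1}, a singularity of \emph{order} $j$ is a point of multiplicity at least $j+1$. Let $\Gamma_{d,p_0,\dots,p_m}$ be the vector space of polynomials of degree at most $d$ with $p_j$ generic singularities of order $j$, for $j=0,\dots,m$. Its \emph{expected dimension} is
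$$\max\Big\{0,\ \binom{d+2}{2}-\sum_{j=0}^m p_j\binom{j+2}{2}\Big\}.$$
We study the following question. How many nodes of a single order $k$ force the expected dimension, whatever the degree and the other nodes are? Accordingly, for $0\le k\le m$ and $m\ge1$, let $r(m,k)$ be the least integer such that $\Gamma_{d,p_0,\dots,p_m}$ has the expected dimension whenever $p_k>r(m,k)$.

This number is finite by the asymptotic theorem of Alexander and Hirschowitz \cite{AH}. The main theorem of Dumnicki's paper \cite{D1}, proved with the help of a computer, is the bound
\begin{equation}\label{old}
r(m,k)\le\max\Big\{6(m+1),\ \frac{4(m+1)(2m+1)}{(k+1)(k+2)}\Big\}\qquad\text{for } k\le12 .
\end{equation}
Later the Segre--Harbourne--Gimigliano--Hirschowitz conjecture, which predicts all the dimensions, was verified for multiplicities up to $11$ \cite{DJ} and for equal multiplicities up to $42$ \cite{D2}. For points of equal multiplicity $q$ the dimension is the expected one if their number is a square \cite{E} or is at least $4q^2$ \cite{R}. For multiplicities $m_1\ge m_2\ge\cdots$, Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} proved the same when $d\ge m_1+m_2$ and the number of monomials exceeds the number of conditions by at least $(3m_4^2-7m_4+4)/2$. Nagata's conjecture has recently been proved \cite{O} (see also \cite{I}). It bounds the degree of a curve from below but does not determine the dimension, and we do not use it.

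We remove the restriction $k\le 12$, and we find the exact value of $r(m,k)$ for all $k$ up to a constant times $m/\log m$. Put
$$N=\frac{(k+1)(k+2)}{2},\qquad c(k)=\big(160\log_2(16k+16)\big)^2 .$$

\begin{thm}\label{main}
For all $0\le k\le m$, $m\ge1$, we have
$$\Big\lceil\frac{m^2}{N}\Big\rceil-1\ \le\ r(m,k)\ <\ \max\Big\{\frac{m^2}{N},\ c(k)\Big\}.$$
If $m\ge114(k+2)\log_2(16k+16)$, or if $k=0$, then
$$r(m,k)=\Big\lceil\frac{2m^2}{(k+1)(k+2)}\Big\rceil-1 .$$
\end{thm}

The upper bound holds for much more general interpolation problems. A \emph{condition of order at most $m$} is a nonzero vector space $Q$ of polynomials of degree at most $m$ which is closed under differentiation. Its \emph{length} is $\dim Q$. A \emph{position} is an affine automorphism $g$ of $\K^2$. A polynomial $f$ \emph{satisfies $Q$ at $g$} if $\psi(\partial_x,\partial_y)(f\circ g)(0)=0$ for all $\psi\in Q$. Thus conditions correspond to subschemes of a point of multiplicity $m+1$, and a generic position consists of a generic node and a generic frame. Every nonempty diagram $F$ gives the condition $V_F$, which we also denote by $F$. The condition $F_q$ is a point of multiplicity $q$.

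\begin{thm}\label{general}
Take any number of conditions of order at most $m$, together with $p$ points of multiplicity $k+1$, all in generic position. Let $e$ be their total length. Assume that $pN\ge m^2$ and, if $k\ge1$, that $p\ge c(k)$. Then for every $n$ the solutions in the span of the first $n$ terms of
$$1,\ x,\ y,\ x^2,\ xy,\ y^2,\ x^3,\ \dots$$
form a space of dimension $\max\{0,n-e\}$. In particular, the first $e$ terms are a basis of $\K[x,y]$ modulo the interpolation ideal.
\end{thm}

The number $m^2$ comes from the following bound, which is sharp for every $m\ge 1$.

\begin{thm}\label{vanishing}
Suppose that the polynomials of degree at most $d$ satisfying some conditions of order at most $m$, in generic position, form a space of dimension greater than $m^2$. Then these conditions are independent in degree $d$.
\end{thm}

We do not determine $r(m,k)$ when $k$ is close to $m$. We expect that $c(k)$ can be replaced by an absolute constant, but our proof does not give this. We have not optimized the numerical constants, and for $k\le 12$ and small $m$ the bound (\ref{old}) remains the better one.

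Sections 2 and 3 remove the nodes of arbitrary type by a reduction of diagrams, in the spirit of \cite{D1}, \cite{DJ} and \cite{Y}. Sections 4 and 5 contain the two steps that replace the computer. First, four equal points average the rows of a strip. Second, a loss incurred in one strip shrinks by a fixed factor in the next one. The theorems are proved in section 6.

\section{Generic conditions.}

Let $V\subset\K[x,y]$ be a finite-dimensional space and let $\bQ$ be a finite sequence of conditions. Denote by $h(V;\bQ)$ the least dimension, over all positions, of the subspace of $V$ satisfying $\bQ$. It is attained at generic positions, and it is at least $\dim V$ minus the total length of $\bQ$. It is given by the generic rank of a matrix, so we may assume that $\K$ is algebraically closed. We write $h(S;\bQ)$ for $h(V_S;\bQ)$.

The following rules will be used without comment.
\begin{enumerate}
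\item The number $h(V;\bQ)$ does not decrease if we enlarge $V$ or drop a condition.
\item It is not changed by an affine substitution in $V$, or by a linear substitution in one of the conditions.
\item It is not changed if $V$ is multiplied by a nonzero polynomial, since this is a unit at generic nodes. Hence $h$ is also defined for spaces of rational functions. If all conditions are multiple points, $h$ is invariant under birational substitutions.
\item If $V_\eps\to V_0$ in a Grassmannian, then $h(V_\eps;\bQ)\le h(V_0;\bQ)$ for generic $\eps$. The same holds for a limit of conditions.
\item If $U\subset V$ is the subspace satisfying $\bQ$ at some particular positions, then $h(V;\bQ,\bQ')\le h(U;\bQ')$.
\end{enumerate}
We also use the nonvanishing of the Wronskian: at a generic point, an $a$-dimensional space of polynomials in one variable has a basis with orders of vanishing $0,1,\dots,a-1$.

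A diagram is \emph{strict} if its nonzero rows have distinct lengths. A diagram $D$ has \emph{at most $M$ steps} if it is strict and $F_P\subset D\subset F_{P+M}$ for some $P\in\N$. We may then take for $P$ the number of its nonzero rows.

The next two lemmas are standard degenerations. Compare the transversality lemma of \cite{CM}, the compressions in \cite{I}, and the construction of generic initial ideals.

\begin{lem}\label{sort}
Let $\varphi_0,\dots,\varphi_a\in\K(x,y)$ be linearly independent over $\K(x)$, and let $U_0,\dots,U_a\subset\K(x)$ be finite-dimensional spaces. Let $\mu$ be the nonincreasing rearrangement of $(\dim U_j)_j$. Then $h(\bigoplus_j U_j\varphi_j;\bQ)\le h(\mu;\bQ)$ for every $\bQ$.
\end{lem}

\begin{lem}\label{strict}
Let $V\subset\K[x,y]$ be a finite-dimensional space closed under differentiation. The closure of its $GL_2$-orbit contains a space $V_D$, where $D$ is a strict diagram and $\#(D\cap F_n)=\dim(V\cap V_{F_n})$ for all $n$.
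\end{lem}

\begin{proof}[Proof (Lemma \ref{sort})]
Renumber so that $\dim U_j=\mu_j$, and clear denominators. After a generic translation, each $U_j$ has a basis with orders $0,\dots,\mu_j-1$ at $x=0$. Moreover, for each $j$ the span of $\varphi_0(0,y),\dots,\varphi_j(0,y)$ has a basis with orders $0,\dots,j$ at $y=0$. Substitute $\eps x$ for $x$ and let $\eps\to0$. The limit is $\bigoplus_i x^i\spn\{\varphi_j(0,y):\mu_j>i\}$. Now substitute $\eps y$ for $y$. The limit is $V_\mu$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{strict})]
Scaling both variables, we degenerate $V$ to the span of the leading forms of its elements. Substitute $\eps y+cx$ for $y$, with $c$ generic, and let $\eps\to0$. By the Wronskian property, an $a$-dimensional space of forms of degree $n$ tends to $\spn\{x^{n-j}y^j:j<a\}$. So the limit is a monomial space $V_D$. It is closed under differentiation, hence $D$ is a diagram. If $(i,j)\in D$ and $j>0$, then $(i+1,j-1)\in D$, so $D$ is strict.
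\end{proof}

\section{Reductions.}

From now on $q=k+1$, so that $N=\#F_q$. We write $h_n(V)$ or $h_n(S)$ for the value of $h$ on $n$ points of multiplicity $q$. We say that $n$ points \emph{kill} $S$ if $h_n(S)=0$, and that they are \emph{independent on} $S$ if $h_n(S)=\#S-nN$. Put
$$G=(q,q,q-1,q-1,\dots,1,1),\qquad \#G=2N .$$

For integer sequences $\lambda,f$ with the same finite number of terms, let $\lambda\ominus f$ be the nonincreasing rearrangement of $\lambda-f$. When necessary, we pad $f$ with zeros. A nonincreasing sequence has a \emph{gap at $i$} if $\lambda_{i-1}$ and $\lambda_i$ are terms of it and $\lambda_{i-1}-\lambda_i\ge2$. The sequences $F_q$ and $G$ have no gaps.

\begin{lem}\label{red}
\textup{(a)} Let $\lambda$ and $F=(f_j)$ be diagrams, and let $\mu$ be the nonincreasing rearrangement of $(\max\{\lambda_j-f_j,0\})_j$. Then $h(\lambda;F,\bQ)\le h(\mu;\bQ)$.

\textup{(b)} If $U\subset V$ is the subspace satisfying $G$ at a translation, then $h_{n+2}(V)\le h_n(U)$.

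\textup{(c)} If $F_q\subset\lambda$, then $h_{n+1}(\lambda)\le h_n(\lambda\ominus F_q)$. If $G\subset\lambda$, then $h_{n+2}(\lambda)\le h_n(\lambda\ominus G)$.
\end{lem}

\begin{lem}\label{gaps}
Let $\lambda,f$ be nonincreasing integer sequences, where $f$ has no gaps. Put $\lambda^{(0)}=\lambda$ and $\lambda^{(n+1)}=\lambda^{(n)}\ominus f$. If $\lambda^{(n)}$ has a gap at $i$, then so does $\lambda$, and
$$\sum_{j<i}\lambda^{(n)}_j=\sum_{j<i}(\lambda_j-nf_j).$$
\end{lem}

\begin{prop}\label{remove}
Let $D$ be a diagram with at most $m+1$ steps. Let $\bQ$ be a sequence of conditions of order at most $m$ and of total length $e$. There is a diagram $D'$ with at most $m+1$ steps such that $\#D'\in\{\#D-e,\ m^2\}$ and
$$h(D;\bQ,\bQ')\le h(D';\bQ')\qquad\text{for every }\bQ'.$$
\end{prop}

\begin{proof}[Proof (Lemma \ref{red})]
(a) Impose $F$ at the identity. The monomials $x^iy^j$ with $f_j\le i<\lambda_j$ remain, and Lemma \ref{sort} applies.

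(b) We may take the translation to be the identity. A polynomial $\sum_i x^i\psi_i(y)$ has multiplicity at least $q$ at $(0,0)$ and $(0,\eps)$ if and only if $(y(y-\eps))^{q-i}$ divides $\psi_i$ for all $i<q$. In the limit $y^{2(q-i)}$ divides $\psi_i$, which is the condition $G$.

(c) This follows from (b) and the proof of (a).
\end{proof}

\begin{proof}[Proof (Lemma \ref{gaps})]
By induction it suffices to treat $n=1$. The sequence $\lambda_j-f_j$ rises by at most $1$ at each step, and it has no term strictly between $\lambda^{(1)}_i$ and $\lambda^{(1)}_{i-1}$. So once it is below the gap, it stays there. Hence its $i$ largest terms are its first $i$ terms, which gives the formula. Moreover $\lambda_{i-1}-\lambda_i\ge(\lambda_{i-1}-f_{i-1})-(\lambda_i-f_i)\ge2$.
\end{proof}

\begin{proof}[Proof (Proposition \ref{remove})]
We remove the conditions one at a time. If the second case below occurs, we drop the rest of $\bQ$. So consider a single condition. By Lemma \ref{strict} we may assume that it is a strict diagram $F=(f_j)$ with $f_0\le M:=m+1$. Let $D=(\lambda_j)$ have $P$ nonzero rows. For $0\le j\le P$ the numbers $\lambda_j+j$ are nonincreasing and lie in $[P,P+M]$.

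\emph{Case 1: $F\subset D$.} The numbers $\lambda_j+j-f_j$, $0\le j\le P$, are the differences of two nonincreasing sequences, each varying by at most $M$. So they lie in $[P',P'+M]$, where $P'\le P$ is their minimum. Thus $\lambda-F$ lies termwise between $F_{P'}$ and $F_{P'+M}$. Rearrangement preserves termwise inequalities, so $F_{P'}\subset\lambda\ominus F\subset F_{P'+M}$. Apply Lemma \ref{red}(a), and then Lemma \ref{strict} to $V_{\lambda\ominus F}$. We obtain a diagram $D'$ with at most $M$ steps and with $\#D-\#F$ elements.

\emph{Case 2: $F\not\subset D$.} Take the least $j$ with $\lambda_j<f_j$. Then $j\le P$. Since $F$ is strict, for $i\le j$ we have
$$M\ge f_i+i\ge f_j+j>\lambda_j+j\ge P .$$
Hence $P\le m$, and $\lambda_i-f_i\le(P+M)-(P+1)=m$ for $i\le j$. For $i>j$ we have $\lambda_i\le\lambda_j<f_j\le M$. So the diagram $\mu$ of Lemma \ref{red}(a) lies in the $m\times m$ square. This square lies between $F_m$ and $F_{2m}$. Lemma \ref{strict} turns it into a diagram $D'$ with at most $M$ steps and with $m^2$ elements.
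\end{proof}

\rem Suppose that $\lambda$ has at least $q$ terms and no gaps. Then
\begin{equation}\label{bite}
\lambda_j-(q-j)\ge\lambda_0-q\qquad\text{for } j<q .
\end{equation}
In particular $F_q\subset\lambda$ if $\lambda_0\ge q$. By Lemma \ref{gaps}, $\lambda\ominus F_q$ again has no gaps.

\section{Interpolation on a strip.}

In this section and the next we assume $q\ge2$. We first treat diagrams with $2q$ rows. Write $\osc\lambda$ for the difference between the largest and the smallest term of $\lambda$. For $\lambda=(\lambda_0\ge\dots\ge\lambda_{2q-1})$ put $\sigma_j=\lambda_j+\lambda_{2q-1-j}$. Let $\lambda^*$ be the nonincreasing rearrangement of the $2q$ numbers
$$\lceil\sigma_j/2\rceil-(q+1),\qquad \lfloor\sigma_j/2\rfloor-(q+1)\qquad(0\le j<q).$$

\begin{lem}\label{fold}
Suppose that $\lambda$ has $2q$ terms, no gaps, and $\lambda_{2q-1}\ge q+1$. Then $\lambda^*$ has no gaps, $\osc\lambda^*\le\frac12\osc\lambda+1$, and
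$$h_{n+4}(\lambda)\le h_n(\lambda^*)\qquad\text{for all } n .$$
\end{lem}

\begin{prop}\label{strip}
Let $\ell\ge3q(\log_2q+17)$. Let $\lambda$ have $2q$ terms, all lying in $[\frac78\ell,\ \ell+3q]$. If $nN\ge\#\lambda$, then $n$ points kill $\lambda$.
\end{prop}

\begin{proof}[Proof (Lemma \ref{fold})]
The sequence $\sigma$ is the sum of a nonincreasing and a nondecreasing sequence. Hence $|\sigma_j-\sigma_{j+1}|\le1$ and $\osc\sigma\le\osc\lambda$. This gives the first two claims.

Put $a=\lambda_0$ and $f_j=a-\lambda_{2q-1-j}$ for $0\le j<2q$. The sequence $f$ is nonincreasing, has no gaps, and ends with $0$. For local coordinates $X,Y$ let $I(X,Y)$ be the ideal generated by the monomials $X^{f_j}Y^j$. Then $V_\lambda$ is the space of forms of bidegree $(a-1,2q-1)$ on $\PP^1\times\PP^1$ which lie in $I(1/x,1/y)$ at $(\infty,\infty)$.

By Lemma \ref{red}(b) we may replace four points by two generic translates of $G$. Apply an automorphism of each factor $\PP^1$, moving these two nodes to $(0,0)$ and $(\infty,\infty)$, and the support of $I$ to $(1,1)$. Each local coordinate is only multiplied by a unit, so the three monomial ideals keep their form. The two conditions $G$ leave the monomials $x^iy^j$ with
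$$0\le j<2q,\qquad 2q\le2i+j\le2a-3 .$$
Let $U$ be the space of those combinations of these monomials which lie in $I(x-1,y-1)$ at $(1,1)$. We have $h_{n+4}(\lambda)\le h_n(U)$.

Now pass to the double cover $x=u^2$, $y=uw$. Its involution is $\iota(u,w)=(-u,-w)$, with invariant field $\K(x,y)$. Put $A=2(a-q-1)$. The elements of $x^{-q}U$ are $\iota$-invariant polynomials of degree less than $A$ in $u$ and less than $2q$ in $w$. Put
$$\xi=\frac{u-1}{u+1},\qquad\eta=\frac{w-1}{w+1},\qquad b_{ij}=(u+1)^{A-1}(w+1)^{2q-1}\xi^i\eta^j .$$
The $b_{ij}$ with $0\le i<A$ and $0\le j<2q$ are a basis of the polynomials of these degrees. Since $A$ is even, $\iota b_{ij}=b_{A-1-i,\,2q-1-j}$.

At $(u,w)=(1,1)$ we have $x-1\in(\xi)$ and $y-1\in(\xi,\eta)$. As $f$ has no gaps, it follows that $I(x-1,y-1)\subset I(\xi,\eta)$. So in any element of $x^{-q}U$ the coefficient of $b_{ij}$ vanishes for $i<f_j$. By invariance, $x^{-q}U$ lies in the span of the functions
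$$e_{ij}=b_{ij}+\iota b_{ij}\in\K(x,y),\qquad 0\le j<q,\quad f_j\le i<A-f_{2q-1-j}.$$
For fixed $j$ the index $i$ takes $L_j=\sigma_j-2(q+1)\ge0$ consecutive values. Let $i_j=f_j+\lceil L_j/2\rceil-1$ be the middle one. We define $e_{ij}$ by the same formula for all $i\in\Z$.

The $2q$ functions $e_{i_j,j}$ and $e_{i_j+1,j}$, $0\le j<q$, are linearly independent over $\K(x)$. To see this, divide by $b_{00}$, compare the coefficients of $\eta^j$ for $j<q$, and use $\xi\notin\K(x)$. Next, the function $\tau=\xi+\xi^{-1}=2(x+1)/(x-1)$ satisfies $\tau e_{ij}=e_{i-1,j}+e_{i+1,j}$. Hence for fixed $j$ the span of our $L_j$ functions $e_{ij}$ contains
$$\K[\tau]_{<\lceil L_j/2\rceil}\;e_{i_j,j}\ \oplus\ \K[\tau]_{<\lfloor L_j/2\rfloor}\;e_{i_j+1,j},$$
where the subscripts bound the degree in $\tau$. By counting dimensions, the two spaces are equal. Lemma \ref{sort} now gives $h_n(U)\le h_n(\lambda^*)$.
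\end{proof}

\begin{proof}[Proof (Proposition \ref{strip})]
Take $n$ minimal. Adding at most $q$ to each term, we may assume that $\#\lambda=nN$. If $n$ is odd, subtract $F_q$ once by Lemma \ref{red}(c). Now $n$ is even, all terms are at least $\frac78\ell-q$, and $\osc\lambda\le\rho:=\frac18\ell+5q$.

Let $n_0$ be one of the two least integers which are at least $2\rho/(q-1)$, chosen so that $n-2n_0=4t$ with $t\in\Z$. Apply $\ominus\, G$ to $\lambda$ exactly $n_0$ times, and call the result $\mu$. We have $G_j-(q-j/2)\in\{0,\frac12\}$. So for $0<i<2q$ the mean of the first $i$ terms of $G$ exceeds the mean of the other terms by at least $(q-1)/2$. Suppose that $\mu$ has a gap at $i$. By Lemma \ref{gaps}, the corresponding difference of means for $\mu$ is then at most $\rho-n_0(q-1)/2\le0$, which is absurd. So $\mu$ has no gaps.

Each subtraction lowers the mean by $(q+1)/2$, and $n_0(q+1)/2\le3\rho+2q$. Therefore the mean of $\mu$, which equals $t(q+1)$, is at least $\frac12\ell-18q$. Since $q+1\le\frac32q$, we get
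$$t\ge\frac{\ell}{3q}-12\ge\log_2q+5 .$$
As $\osc\mu<2q$, all terms of $\mu$ are positive. So each subtraction was allowed by Lemma \ref{red}(c), and it remains to show that $4t$ points kill $\mu$.

Apply the operation $*$ to $\mu$ exactly $t$ times. Each step lowers the mean by $q+1$ and replaces $\osc-2$ by at most half of it. After $\lceil\log_22q\rceil$ steps we have $\osc\le2$. The mean is an integer, so every term then differs from it by $0$ or $\pm1$, and the two signs occur equally often. The next step therefore gives a constant sequence. This takes at most $t-2$ steps in all.

The hypothesis of Lemma \ref{fold} on the last term holds at every step. In the first $t-2$ steps the mean is at least $3(q+1)$ and $\osc<2q$. In the last two steps the sequence is constant, with mean at least $q+1$. After $t$ steps the diagram is empty.
\end{proof}

\section{Cutting.}

We now cut a set along a horizontal line. In Dumnicki's cutting method \cite{D2} each node is assigned to one of the two parts. We need two refinements. One node is shared between the parts, in the manner of the differential Horace method \cite{AH}, \cite{E}. Also, conditions which are superfluous on the upper part are passed on to the lower part.

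Fix an integer $v\ge q$. For $0<\theta<1$ put
$$\omega(j)=\begin{cases}\theta\,(v-\frac12-j),& j<v,\\ (1-\theta)(j-v+\frac12),& j\ge v.\end{cases}$$
We take $\theta$ rational with odd denominator, so that $\omega$ is injective on $\Z$. List the integers as $j_0,j_1,\dots$ in order of increasing $\omega$, and put
$$T_\theta=\{(i,j_a): i,a\in\N,\ i+a<q\}\ \subset\ B:=\big([0,q)\times[v-q,v+q)\big)\cap\N^2 .$$
Then $\#T_\theta=N$. Let $\kappa(\theta)$ be the number of elements of $T_\theta$ with $j\ge v$. It equals $0$ for $\theta$ near $0$, and $N$ for $\theta$ near $1$. It changes only at finitely many real values of $\theta$. At each of them, every row $v\le j<v+q$ moves by at most one place in the list. Thus
\begin{equation}\label{jumps}
\kappa(\theta)\text{ passes from $0$ to $N$ in jumps of size at most $q$.}
\end{equation}

\begin{lem}\label{cut}
Let $S\subset\N^2$ be a finite set containing $B$. Let $S^+$ and $S^-$ be the parts of $S\setminus T_\theta$ with $j\ge v$ and with $j<v$. Suppose that $n_1$ points kill $S^+$ and are independent on $\{(i,j)\in S: i\ge q\}$. Then there is a subspace $W\subset V_{S^-}$ of dimension $\#S-(n_1+1)N$ such that
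$$h_{n_1+1+n_2}(S)\le h_{n_2}(W)\qquad\text{for all } n_2 .$$
\end{lem}

We fix the following numbers for the rest of the paper:
$$L=\log_2(16q)\ge5,\qquad s=\lceil6L\rceil\ge30,\qquad H=2qs,\qquad\ell=4H .$$
This $\ell$ is divisible by $8$ and satisfies the hypothesis of Proposition \ref{strip}.

\begin{prop}\label{rect}
Let $\lambda=(\lambda_0,\dots,\lambda_{H-1})$ be a diagram with $\lambda_0\le\ell+3q$ and with $\lambda_j\ge\ell+q$ for $j<H-q$. If $nN\ge\#\lambda$, then $n$ points kill $\lambda$.
\end{prop}

\begin{proof}[Proof (Lemma \ref{cut})]
Choose generic points $(x_\nu,y_\nu)$, $\nu=1,\dots,n_1$. Let $U_t\subset V_S$ consist of the polynomials of multiplicity at least $q$ at the points $(x_\nu,y_\nu/t)$ and at $(0,t^{-\theta})$. We work with a root of the parameter $t$, so that all fractional powers are defined.

The last point imposes $N$ independent conditions on the monomials with $i<q$, and none on the others. So the independence hypothesis gives $\dim U_t=\#S-(n_1+1)N$ for $t=1$, and hence for generic $t$.

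Put $\gamma_j=\max\{0,j-v+\frac12\}$, and let $\Phi_t$ be the linear map which multiplies $x^iy^j$ by $t^{\gamma_j}$. Define $W=\lim_{t\to0}\Phi_t^{-1}U_t$. Any $f\in W$ is the limit of a family $f_t=\sum c_{ij}(t)x^iy^j$, regular at $t=0$, with $\Phi_tf_t\in U_t$. We show that $f\in V_{S^-}$.

The difference $\gamma_j-\theta j-\omega(j)$ does not depend on $j$. So the conditions at $(0,t^{-\theta})$ read
$$\sum_j c_{ij}(t)\,t^{\omega(j)}\psi(j)=0\qquad\text{for } i<q\text{ and all polynomials $\psi$ with }\deg\psi<q-i .$$
For $a<q-i$ take $\psi(j)=\prod_{b<a}(j-j_b)$, divide by $t^{\omega(j_a)}$ and let $t\to0$. We get $c_{i,j_a}(0)=0$. So $f$ has no terms in $T_\theta$.

Next, $t^{v-1/2}(\Phi_tf_t)(x,y/t)$ tends to the part of $f$ with $j\ge v$. This part therefore has multiplicity at least $q$ at all the points $(x_\nu,y_\nu)$. It lies in $V_{S^+}$, so it is zero.

Thus $W\subset V_{S^-}$. It follows that $\Phi_tf_t\to f$. Comparing dimensions, we get $U_t\to W$, and this gives the inequality.
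\end{proof}

\begin{proof}[Proof (Proposition \ref{rect})]
We begin with a consequence of Proposition \ref{strip}. Let $\mu$ have $2q$ terms in $[0,\ell+3q]$, and define its \emph{deficit} as $\delta=\sum_j\max\{\ell-\mu_j,0\}$. Raise every term smaller than $\frac78\ell$ to $\frac78\ell$. A term $\ell-\delta_j$ gains $\max\{\delta_j-\frac18\ell,0\}\le\frac78\delta_j$. Hence
\begin{equation}\label{deficit}
n\text{ points kill $\mu$ if }\quad nN\ge\#\mu+\begin{cases}\frac78\delta,&\delta>\frac18\ell,\\ 0,&\delta\le\frac18\ell.\end{cases}
\end{equation}

For $1\le a\le s$ let $D_a$ be the part of $\lambda$ in the rows $H-2qa\le j<H$. A \emph{notched} $D_a$ is a set obtained from $D_a$ by deleting some elements with $i<q$ (possibly none) from its lowest $q$ rows. Put
$$\Delta_1=\sum_{j=H-q}^{H-1}\max\{\ell-\lambda_j,0\},\qquad
\Delta_{a+1}=\begin{cases}\frac78(\Delta_a+q),&\Delta_a+q>\frac18\ell,\\ 0,&\text{otherwise.}\end{cases}$$
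Then $\Delta_1\le q\ell$ and $\Delta_a\le(\frac78)^{a-1}\Delta_1+7q$. Since $s-2\ge5.6L$ and $(\frac87)^{5.6}>2$, we have $(\frac78)^{s-2}\le1/(16q)$. So $\Delta_{s-1}+q\le\frac1{16}\ell+8q\le\frac18\ell$, and therefore $\Delta_s=0$. As $D_s=\lambda$, it suffices to prove the following.

\smallskip
\emph{Claim. If $S$ is a notched $D_a$ and $nN\ge\#S+\Delta_a$, then $n$ points kill $S$.}
\smallskip

For $a=1$ the sequence of row sizes of $S$ has deficit $\Delta_1$. The claim follows from Lemma \ref{sort} and (\ref{deficit}).

Assume the claim for some $a<s$, and let $S$ be a notched $D_{a+1}$. We cut at $v=H-2qa$. Then $B\subset S$, and $S^+$ is a notched $D_a$ with $\#D_a-\kappa(\theta)$ elements. By (\ref{jumps}) we can choose $\theta$ and $n_1$ so that
\begin{equation}\label{choice}
\#S^++\Delta_a\le n_1N<\#S^++\Delta_a+q .
\end{equation}
By induction, $n_1$ points kill $S^+$.

To check independence, note that $S$ contains the rectangle $[q,q+\ell)\times[v-2q,H-q)$, which has $2qa+q$ rows of length $\ell$. We have
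$$n_1N<\#D_a+\Delta_1+8q\le2qa(\ell+3q)+8q\le(2qa+q)(\ell-q).$$
The last inequality is equivalent to $8qa+q+8\le\ell=8qs$, which holds as $a<s$ and $q\ge2$. Translate the rectangle to the origin and apply $\ominus\, F_q$ to it $n_1$ times. The sequence never has gaps, and its mean stays at least $q$. By (\ref{bite}) every step is allowed by Lemma \ref{red}(c). So $n_1$ points are independent on the rectangle, and hence on $\{(i,j)\in S:i\ge q\}$.

Let $W$ be given by Lemma \ref{cut}. By (\ref{choice}), its codimension in $V_{S^-}$ is $n_1N-\#S^+<\Delta_a+q$. The set $S^-$ has $2q$ rows. The notch affects only the lower $q$ of them, and $T_\theta$ only the upper $q$. So each row has between $\ell$ and $\ell+3q$ elements.

Substituting $\eps y$ for $y$, degenerate $W$ to a subspace $\bigoplus_jU_jy^j$ of $V_{S^-}$, with $U_j\subset\K[x]$. Lemma \ref{sort} replaces this by a sequence $\mu$ of $2q$ terms in $[0,\ell+3q]$, with $\#\mu=\dim W$ and deficit less than $\Delta_a+q$. If $nN\ge\#S+\Delta_{a+1}$, then $n_2=n-n_1-1$ satisfies $n_2N\ge\#\mu+\Delta_{a+1}$. By (\ref{deficit}), $n_2$ points kill $\mu$. Hence $n$ points kill $S$.
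\end{proof}

\section{Main results.}

It remains to pass from a diagram with at most $m+1$ steps to one which is nearly a rectangle.

\begin{prop}\label{final}
Let $pN\ge m^2$ and, if $k\ge1$, let $p\ge c(k)$. Then every diagram $D$ with at most $m+1$ steps satisfies $h_p(D)=\max\{0,\#D-pN\}$.
\end{prop}

\begin{proof}
For $k=0$ this is clear, since a generic simple point lowers the dimension of any nonzero space. Let $k\ge1$.

Order the monomials as in Theorem \ref{general}. The property of having at most $m+1$ steps is preserved when we add the first missing monomial to $D$, or remove the last monomial of $D$. So $D$ contains, or is contained in, such a diagram with exactly $pN$ elements. It therefore suffices to prove that $p$ points kill $D$ when $\#D=pN$.

Let $D$ have $P$ nonzero rows, and put $R=\sqrt{pN}$. Then $R\ge m$, and $R\ge160Lq/\sqrt2\ge113qL$. From
$$R^2=\#D\le\tfrac12P(P+1)+P(R+1)$$
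we get $P\ge0.7R$. Hence all rows of $D$ have length at most $P+R+1\le3P$. Since $s\le6.2L$, we also have $P\ge79qL\ge12qs=6H$.

\emph{Step 1: the columns.} As $D$ is strict, its sequence of column heights has no gaps. Apply $\ominus\, F_q$ to this sequence until no column is higher than $H$. By (\ref{bite}) every altered column remains higher than $H-q$. So each step is allowed by Lemma \ref{red}(c), with $x$ and $y$ exchanged, and the rows $j<H-q$ do not change. We obtain a diagram $\lambda=(\lambda_0,\dots,\lambda_{H-1})$ with $\lambda_0\le3P$ and $\lambda_j\ge P-H$ for $j<H-q$.

\emph{Step 2: the rows.} Put $b=\ell+3q$. Since $P\ge6H\ge360q$, we have $P-H-b\ge P/7$. Let $\lambda^{(0)}=\lambda$ and $\lambda^{(\nu+1)}=\lambda^{(\nu)}\ominus F_q$, allowing negative terms for the moment. Each $\lambda_j^{(\nu)}$ is nonincreasing in $\nu$. Let $n$ be the first index with $\lambda^{(n)}_0\le b$. Then
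$$nN\ge(H-q)(P-H-b)\ge8Pq,\qquad\text{so}\qquad(n-1)\frac{q+1}{2}>3P .$$

We claim that $\mu=\lambda^{(n-1)}$ has no gap at any $i<q$. Otherwise take the least such $i$. Since $\mu_0>b$, the terms $\mu_0,\dots,\mu_{i-1}$ are positive. But by Lemma \ref{gaps} their sum is at most $i\big(3P-(n-1)(q+1)/2\big)<0$, a contradiction.

Hence $\mu_{q-1}>b-q$, and so $\lambda^{(\nu)}_{q-1}>b-q$ for all $\nu<n$. Every altered term thus remains greater than $b-2q=\ell+q$. In particular, all steps are allowed by Lemma \ref{red}(c). The first $H-q$ terms of $\lambda$ exceed $b$, so $\lambda^{(n)}$ satisfies the hypotheses of Proposition \ref{rect}.

Each subtraction in Steps 1 and 2 used one point and removed $N$ elements. So exactly $\#\lambda^{(n)}/N$ points are left. They kill $\lambda^{(n)}$ by Proposition \ref{rect}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{vanishing})]
Apply Proposition \ref{remove} with $D=F_{d+1}$ and $\bQ'$ empty. The dimension is at most $\max\{\#F_{d+1}-e,\ m^2\}$, where $e$ is the total length. If it exceeds $m^2$, it therefore equals $\#F_{d+1}-e$.
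\end{proof}

\begin{proof}[Proof (Theorem \ref{general})]
The first $n$ monomials form a diagram $D$ with at most one step. Let $\bQ$ consist of the conditions other than the $p$ points, so that its length is $e-pN$. By Propositions \ref{remove} and \ref{final}, the dimension in question is at most $\max\{0,\#D'-pN\}$. Here $\#D'$ is either $n-e+pN$ or $m^2\le pN$. In both cases the dimension is at most $\max\{0,n-e\}$. The opposite inequality always holds.
\end{proof}

\begin{proof}[Proof (Theorem \ref{main})]
The upper bound is Theorem \ref{general} with $n=\binom{d+2}{2}$. For $k=0$ that theorem gives $r(m,0)<m^2$.

For the lower bound take $d=2m$ and two points of multiplicity $m+1$. By a projective transformation we may place them at $(1:0:0)$ and $(0:1:0)$. The solutions are then spanned by the $x^iy^j$ with $i,j<m$. So their dimension is $m^2$, whereas
$$\binom{2m+2}{2}-2\binom{m+2}{2}=m^2-1 .$$
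If $k<m$, add $p_k=\lceil m^2/N\rceil-1$ singularities of order $k$. The dimension is at least $m^2-p_kN\ge1$, which exceeds the expected dimension $m^2-1-p_kN$. Hence $r(m,k)\ge p_k$. If $k=m$, the two points alone give $r(m,m)\ge2>m^2/N$.

Finally, if $m\ge114(k+2)\log_2(16k+16)$, then $m^2/N\ge c(k)$, and the two bounds leave only one value for $r(m,k)$.
\end{proof}

\rem The same two points show that Theorem \ref{vanishing} is sharp. When at least four points have multiplicity $m+1$, the threshold in \cite{DST} is asymptotic to $\frac32m^2$. That threshold depends only on the fourth largest multiplicity, so neither result contains the other.

\rem For fixed $k\le12$ and $m\to\infty$, the bound (\ref{old}) is asymptotically four times the true value. The formula of Theorem \ref{main} agrees with the values computed in \cite{D1} for $k=0$ and $1\le m\le7$, for $k=1$ and $5\le m\le7$, and for $(m,k)=(7,2)$. This suggests that it holds well before the range proved here.

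\begin{thebibliography}{DST}

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000), 303--325.

\bibitem[CM]{CM} C. Ciliberto, R. Miranda, \emph{Degenerations of planar linear systems}, J. Reine Angew. Math. 501 (1998), 191--220.

\bibitem[D1]{D1} M. Dumnicki, \emph{Expected term bases for generic multivariate Hermite interpolation}, arXiv preprint, March 2005.

\bibitem[D2]{D2} M. Dumnicki, \emph{Reduction method for linear systems of plane curves with base fat points}, arXiv:math/0606716.

\bibitem[DJ]{DJ} M. Dumnicki, W. Jarnicki, \emph{New effective bounds on the dimension of a linear system in $\PP^2$}, arXiv:math/0505183.

\bibitem[DST]{DST} M. Dumnicki, T. Szemberg, H. Tutaj-Gasi\'nska, \emph{A vanishing theorem and symbolic powers of planar point ideals}, arXiv:1302.0871.

\bibitem[E]{E} L. \'Evain, \emph{Computing limit linear series with infinitesimal methods}, Ann. Inst. Fourier 57 (2007), 1947--1974.

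\bibitem[I]{I} A. Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[O]{O} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September 2026, github.com/openai/math.

\bibitem[R]{R} J. Ro\'e, \emph{Limit linear systems and applications}, arXiv:math/0602213.

\bibitem[Y]{Y} S. Yang, \emph{Linear systems in $\PP^2$ with base points of bounded multiplicity}, J. Algebraic Geom. 16 (2007), 19--38.

\end{thebibliography}

\end{document}
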